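\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bl}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\wt}{wt}

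\title[Critical binomial ideals with arbitrary exponents]
{The primary components of critical binomial ideals with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Critical binomial ideal; primary decomposition; chip-firing;
disjoint cycles.}

\begin{document}

\begin{abstract}
We find the associated primes and a minimal primary decomposition of every
ideal of $k[x_1,\ldots,x_n]$ generated by $n$ binomials, the $j$-th of which
has a positive power of $x_j$ as one of its terms. The field, the non-zero
coefficients and the remaining exponents are arbitrary. This extends the
theorem of O'Carroll and Planas-Vilanova on positive critical binomial
ideals, and its later generalization to strongly connected digraphs, and it
decides exactly when embedded components occur. For example, the critical
binomial ideal of a strongly connected digraph is unmixed if and only if the
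digraph has no two vertex-disjoint cycles. More precisely, the colength of
this ideal in its hull is the weighted number of spanning functional
subgraphs with at least two cycles. We also characterize, in any number of
variables, when a full set of critical binomials generates the ideal of a
monomial curve.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Fix a field $k$ and put $A=k[x_1,\ldots,x_n]$, $\fm=(x_1,\ldots,x_n)$ and
$V=\{1,\ldots,n\}$. Given positive integers $a_1,\ldots,a_n$, an $n\times n$
matrix $B=(b_{i,j})$ of non-negative integers and scalars
$c_1,\ldots,c_n\in k^*$, consider
\[
f_j=x_j^{a_j}-c_jx_1^{b_{1,j}}\cdots x_n^{b_{n,j}},\qquad
I=(f_1,\ldots,f_n),\qquad L=\diag(a_1,\ldots,a_n)-B.
\]
Adapting the terminology of \cite{cd}, we call $I$ a \emph{normal form
ideal} (NF ideal). It is \emph{unital} if every $c_j$ is $1$. Its digraph
$G$ has vertex set $V$ and an arc $j\to i$ whenever $b_{i,j}>0$.

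The positive critical binomial (PCB) ideals of O'Carroll and
Planas-Vilanova are the unital NF ideals for which every row of $L$ sums to
zero, $b_{i,i}=0$, and $b_{i,j}>0$ for $i\neq j$. Let $d$ be the greatest
common divisor of the minors of $L$ of size $n-1$. By
\cite[Theorem~7.1]{op1}, a PCB ideal has at most $d$ isolated components,
which are described there for suitable $k$. It has one embedded component if
$n\geq4$ and none if $n\leq3$.

Our aim is to remove the hypotheses of that theorem: the positivity of the
exponents, the condition on the row sums, and the restrictions on the
coefficients and on the field. The answer depends on one combinatorial
notion. A strong component $C$ of $G$ is \emph{critical} if the principal
submatrix $L_C$ annihilates a positive integer column vector. The primitive
such vector $\pi_C$ is the \emph{period} of $C$. We call a critical component
\emph{thick} if it contains two directed cycles, possibly equal, such that
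$(\pi_C)_i\geq2$ at every vertex $i$ common to both. A critical component
that is not thick is \emph{thin}.

A prime containing $I$ is given by the set $Z$ of indices of the variables
in it, together with a prime $\fp$ of a Laurent binomial quotient
$\Lambda_Z$ in the other variables. Each critical component $C$ that is
terminal in $Z$ determines a scalar multiple of a monomial,
$w_C\in\Lambda_Z$. Theorem~\ref{main} says that the prime is associated to
$I$ if and only if $\fp$ is minimal and $w_C\neq1$ in $(\Lambda_Z)_{\fp}$ for
each \emph{thin} terminal $C$. It also says which of these primes are
embedded, and it gives a primary component for each. For unital ideals this
yields the exact number of components over any field
(Corollary~\ref{count}).

In particular, if $I$ is unital and $G$ is strongly connected and critical,
then $I$ is unmixed exactly when $G$ is thin. If the rows of $L$ sum to zero,
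this means that $G$ has no two vertex-disjoint cycles, which accounts for the
threshold $n=4$ in \cite{op1}. In that case we prove the sharper formula
\begin{equation}\label{introlength}
\dim_k H^0_{\fm}(A/I)=\sum_{\phi}\,\prod_{i=1}^n b_{i,\phi(i)},
\end{equation}
where $\phi$ runs over the maps $V\to V$ with at least two cycles
(Theorem~\ref{length}). As far as we know, this is new even for PCB ideals.

The closest earlier work is that of O'Carroll, Planas-Vilanova and
Villarreal \cite{opv}. For unital ideals with $G$ loopless, strongly
connected and critical, they show that the hull of $I$ is a lattice ideal and
that there is at most one embedded component. They bound the number of
isolated components, with equality over an algebraically closed field. They
also prove that $I$ is not a lattice ideal if every $f_j$ involves at least
four variables, and they study $n\leq3$ in detail. The hull is resolved in
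\cite{op2} when the rows of $L$ sum to zero. We replace the sufficient
condition of \cite{opv} by a necessary and sufficient one, and we need
neither strong connectivity nor criticality.

Cattani and Dickenstein \cite{cd} count the zeros of NF ideals that are
zero-dimensional complete intersections, in characteristic zero. Such ideals
have no embedded primes, but the sorting of zeros by means of the strong
components of $G$, and the division of components into types, already appear
there. We rely on Eisenbud and Sturmfels \cite{es} for Laurent binomial
ideals. The idea of building components by discarding infinite congruence
classes comes from Dickenstein, Matusevich and Miller \cite{dmm}. The
translation of binomials into chip-firing goes back to \cite{crs}, and the
basic theory of the game on digraphs to \cite{bl}. Finally, Alc\'antar and
Villarreal \cite{av} studied, for $n=4$, when a full set of critical
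binomials generates the ideal of a monomial curve; see \cite{eto,glo,emm} for
related families. Corollary~\ref{curves} gives a criterion for all $n$.

Section~\ref{firing} describes the congruence that $I$ induces on monomials.
Section~\ref{coefficients} uses it to embed local cohomology in a free
module. Section~\ref{thick} contains the two-cycle criterion, and
Section~\ref{lengthsection} proves \eqref{introlength}. In
Section~\ref{localizing} we study the local rings of $A/I$. The main theorem,
its consequences and some examples occupy Section~\ref{mt}.

We use the following notation. The positive and the non-negative integers
are $\bn$ and $\bn_0$. Vectors are compared entrywise, and $u<v$ means
$u\leq v$ and $u\neq v$. We write $u\vee v$ for the entrywise maximum,
$u_+=u\vee0$, $u_-=(-u)_+$ and $|u|=\sum_iu_i$. The unit vectors are $e_i$,
the indicator vector of $X\subseteq V$ is $\one_X$, and $\one=\one_V$.
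Products such as $x^u$ and $c^z$ are in multi-index notation. Cycles are
directed, may have length one or two, and are identified with their vertex
sets. A \emph{component} of $G$ is a strong component, and it is
\emph{cyclic} if it contains a cycle. Critical components are cyclic.

We put $\bl=L\bz^n$. The lattice ideal $I(\bl)$ is the kernel of
$A\to k[\bz^n/\bl]$. If $I$ is unital, then
$I(\bl)=I:(x_1\cdots x_n)^\infty$.

\section{Chip-firing and the congruence defined by $I$}\label{firing}

A \emph{configuration} is a vector $u\in\bn_0^n$. The vertex $j$ can
\emph{fire} at $u$ if $u_j\geq a_j$, and the result is the configuration
$u-Le_j$. If no vertex can fire, $u$ is \emph{stable}. A vector
$y\in\bn_0^n$ is \emph{legal} at $u$ if there is a sequence of firings
starting at $u$ in which each $j$ fires $y_j$ times.

\begin{definition}
Write $u\sim_zv$ if $v$ is reached from $u$ by a sequence of firings and
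reversed firings in which, for each $j$, the number of firings of $j$ minus
the number of reversed firings of $j$ is $z_j$. Then $v=u-Lz$. Write
$u\sim v$ if $u\sim_zv$ for some $z$. A \emph{class} is an equivalence class
of $\sim$.

The \emph{odometer} $o(u)\in(\bn_0\cup\{\infty\})^n$ is the entrywise
supremum of the vectors legal at $u$. Put $F(u)=\{j\mid o(u)_j=\infty\}$. We
say that $u$ \emph{halts} if $F(u)=\emptyset$.
\end{definition}

The first lemma is a standard form of the abelian property (cf.\ \cite{bl}).
We prove it because our game need not conserve chips.

\begin{lemma}\label{abelian}
Let $u$ and $v=u-Lz$ be configurations, with $z\in\bn_0^n$. If $y$ is legal
at $u$, then $(y-z)_+$ is legal at $v$. In particular, if $y$ and $z$ are
legal at $u$, so is $y\vee z$.
\end{lemma}

\begin{proof}
We use induction on the length of the firing sequence. Suppose that
$(y-z)_+$ is legal at $v$ and that $j$ can fire at $u-Ly$. If $y_j<z_j$, then
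$(y+e_j-z)_+=(y-z)_+$. Otherwise $(y+e_j-z)_+=(y-z)_++e_j$, and the $j$-th
entry of $(z-y)_+$ is zero. The off-diagonal entries of $L$ are non-positive,
so the $j$-th entry of
\[
v-L(y-z)_+=u-Ly-L(z-y)_+
\]
is at least that of $u-Ly$. Hence $j$ can fire there too. The last assertion
follows from $y\vee z=z+(y-z)_+$.
\end{proof}

Consequently, every integer vector $z\leq o(u)$ lies below a vector legal at
$u$. This allows us to read off the congruence from the odometer.

\begin{proposition}\label{odometer}
Let $u$ and $v=u-Lz$ be configurations, with $z\in\bz^n$. Then $u\sim_zv$ if
and only if $o(u)=z+o(v)$.
\end{proposition}

\begin{proof}
If $v$ comes from $u$ by firing $j$, then clearly $o(u)\geq e_j+o(v)$, and
Lemma~\ref{abelian} gives the opposite inequality. This proves necessity.

Conversely, suppose that $o(u)=z+o(v)$. Since $z\leq o(u)$, there is a
$y\geq z$ legal at $u$. Put $z'=y-z$. Then $0\leq z'\leq o(v)$, so there is a
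$y'\geq z'$ legal at $v$. By Lemma~\ref{abelian}, $y'-z'$ is legal at the
configuration $v-Lz'=u-Ly$. Thus $y+y'-z'=z+y'$ is legal at $u$, and it leads
to $v-Ly'$. Reversing the firings from $v$ to $v-Ly'$ gives $u\sim_zv$.
\end{proof}

\begin{corollary}\label{classes}
The following hold.
\begin{itemize}
\item[$(a)$] $F$ is constant on classes, and $F(u)\subseteq F(u+e_i)$ for all
$i$.
\item[$(b)$] A halting class contains exactly one stable configuration, and a
non-halting class contains none.
\item[$(c)$] $u\sim_zu$ if and only if $Lz=0$ and $\supp(z)\subseteq F(u)$.
\item[$(d)$] No arc leaves $F(u)$. If $i\in F(u)$, then $o(u+e_i)=o(u)$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts $(a)$ and $(c)$ follow from Proposition~\ref{odometer} and the evident
inequality $o(u)\leq o(u+e_i)$. If $u$ halts, then $o(u)$ is legal and
$u-Lo(u)$ is stable. Stable configurations have odometer zero, so $u\sim_zv$
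with $u$ and $v$ stable forces $z=0$. This gives $(b)$.

Suppose that $j\to l$, with $j\in F(u)$ and $l\notin F(u)$. Choose $y$ legal
at $u$ with $y_l=o(u)_l$ and $y_j$ large. Then
$(u-Ly)_l\geq b_{l,j}y_j-a_ly_l\geq a_l$, so $y+e_l$ is legal, which is
absurd. Hence firings in $F(u)$ do not alter the entries outside $F(u)$. Now
let $i\in F(u)$. Deleting all firings in $F(u)$ from a firing sequence at
$u+e_i$ leaves a firing sequence at $u$. So $o(u+e_i)\leq o(u)$, and $(d)$
follows.
\end{proof}

\section{NF ideals over a ring of coefficients}\label{coefficients}

Later we shall absorb some of the variables into the coefficients. In this
section, therefore, $S$ is any Noetherian ring, the $c_j$ are units of $S$,
and $R=S[x_1,\ldots,x_n]/(f_1,\ldots,f_n)$. For a class $\kappa$, let
$R_\kappa$ be the $S$-span in $R$ of the $x^u$ with $u\in\kappa$.

\begin{lemma}\label{directsum}
One has $R=\bigoplus_\kappa R_\kappa$. If $u\sim_zv$, then $x^u=c^zx^v$ in
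$R$. For $u\in\kappa$, one has $R_\kappa=Sx^u$, and the annihilator of $x^u$
in $S$ is
\[
\fa_u=(c^z-1\mid z\in\bz^n,\ Lz=0,\ \supp(z)\subseteq F(u)).
\]
In particular, $R_\kappa\cong S$ if $\kappa$ is halting.
\end{lemma}

\begin{proof}
The ideal $(f_1,\ldots,f_n)$ is spanned over $S$ by the elements
$x^v-c_jx^{v-Le_j}$ with $v_j\geq a_j$, and each of these is supported on one
class. This gives the direct sum, the relation $x^u=c^zx^v$ and
$R_\kappa=Sx^u$. By Corollary~\ref{classes}$(c)$, $\fa_ux^u=0$. By the same
result, sending $x^v$ to $c^{-z}$ whenever $u\sim_zv$ gives a well-defined
linear map from the free $S$-module on $\kappa$ to $S/\fa_u$. This map kills
the spanning elements above and sends $x^u$ to $1$. So the annihilator is
exactly $\fa_u$.
\end{proof}

\begin{definition}\label{defn}
A class is \emph{small} if it is both halting and finite. Let $\fn$ be the
ideal of the polynomial ring generated by the $x^u$ whose class is not small.
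\end{definition}

If the class of $u$ is not small, neither is that of $u+e_i$. Thus the
monomials outside $\fn$ are exactly those of the small classes. There are
finitely many of them, because there are $a_1\cdots a_n$ halting classes.
Hence $\fn$ contains a power of each variable.

\begin{proposition}\label{embedding}
The $S$-module $R/\fn R$ is free of finite rank, and
$H^0_{\fm}(R)\cap\fn R=0$, where $\fm=(x_1,\ldots,x_n)$.
\end{proposition}

\begin{proof}
Let $N$ be the sum of the $R_\kappa$ over the non-halting classes, and $N'$
the sum over the infinite classes. Both are ideals, and $\fn R=N+N'$. The
first assertion follows from Lemma~\ref{directsum}.

We claim that $H^0_{\fm}(R)\cap N=0$. Let $g=\sum g_\kappa$ be a non-zero
element of $N$. Among the classes with $g_\kappa\neq0$, choose $\kappa$ with
$F(\kappa)$ minimal under inclusion. Take $u\in\kappa$, $i\in F(u)$ and
$t\in\bn$. By Corollary~\ref{classes}$(d)$, $o(u+te_i)=o(u)$. Hence
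$\fa_{u+te_i}=\fa_u$ and $x_i^tg_\kappa\neq0$.

Suppose that $v\in\kappa'$, where $g_{\kappa'}\neq0$, and that
$u+te_i\sim_zv+te_i$. Then $F(v)\subseteq F(v+te_i)=F(u)$, so $F(v)=F(u)$ by
minimality. Thus $o(v+te_i)=o(v)$, and Proposition~\ref{odometer} gives
$u\sim_zv$, that is, $\kappa'=\kappa$. So $x_i^tg_\kappa$ does not cancel in
$x_i^tg$. Hence $x_i^tg\neq0$ for all $t$, which proves the claim.

An infinite class contains monomials of arbitrarily large degree, so
$N'\subseteq\bigcap_t\fm^tR$. By Krull's Intersection Theorem, $(1+h)N'=0$
for some $h\in\fm R$. If $g\in H^0_{\fm}(R)\cap\fn R$, then
$(1+h)g\in H^0_{\fm}(R)\cap N=0$. Since a power of $h$ kills $g$, we get
$g=0$.
\end{proof}

\begin{remark}\label{effective}
The monomials of $\fn$ do not depend on $S$ or on the $c_j$, and a finite
search finds them. Indeed, put $\alpha=a_1\cdots a_n$ and take $S$ to be a
field. Then $R/\fn R$ has dimension at most $\alpha$ over $S$, and $\fm$ is
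nilpotent in it. So every $u$ in a small class has $|u|<\alpha$. One explores
the class of each stable configuration, and discards it on meeting some $u$
with $|u|\geq\alpha$.
\end{remark}

\section{On thick and thin critical components}\label{thick}

We begin with the linear algebra that we need.

\begin{lemma}\label{perron}
Let $C$ be a cyclic component of $G$.
\begin{itemize}
\item[$(a)$] $C$ is critical if and only if $\nu L_C=0$ for some row vector
$\nu\in\bn^C$. In that case the kernel of $L_C$ on $\bz^C$ is $\bz\pi_C$.
\item[$(b)$] If $C$ is not critical, there is a $y\in\bn^C$ such that the
entries of $L_Cy$ are all positive or all negative.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D=\diag(a_i\mid i\in C)$. The matrix $D^{-1}B_C$ is non-negative and
irreducible. By the Perron--Frobenius Theorem \cite[Chapter~XIII]{gan}, its
spectral radius $\rho$ is a simple eigenvalue with positive left and right
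eigenvectors, and no other eigenvalue has a positive eigenvector on either
side. So both conditions in $(a)$ mean that $\rho=1$, and the kernel then has
rank one. If $\rho\neq1$, a positive right eigenvector $y$ satisfies
$L_Cy=(1-\rho)Dy$. A multiple of a close rational approximation to $y$ gives
$(b)$.
\end{proof}

In the rest of this section $G$ is strongly connected and critical, with
period $\pi$, and $\nu\in\bn^n$ satisfies $\nu L=0$. For the usual
chip-firing game the next lemma is known (cf.\ \cite{fl,hkt}).

\begin{lemma}\label{nonhalting}
Only finitely many configurations halt. If $u$ does not halt and $v=u-Lz$ is
a configuration, with $z\in\bz^n$, then $u\sim_zv$.
\end{lemma}

\begin{proof}
Firing preserves $\nu u$, so a halting $u$ satisfies
$\nu u\leq\sum_i\nu_i(a_i-1)$. Now let $u$ be non-halting. We have
$v=u-L(z+t\pi)$, and $z+t\pi\geq0$ for large $t$. By Lemma~\ref{abelian}, $v$
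does not halt either. By Corollary~\ref{classes}$(d)$, $F(u)=F(v)=V$, and
Proposition~\ref{odometer} applies.
\end{proof}

Note that $G$ is thick precisely when it has cycles $\gamma$ and $\gamma'$
with $\one_\gamma+\one_{\gamma'}\leq\pi$.

\begin{theorem}\label{twocycles}
The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $G$ is thick;
\item[$(ii)$] there is a $z\in\bz^n$ with $Lz\neq0$ and $-a_i<(Lz)_i<a_i$ for
all $i$;
\item[$(iii)$] there are configurations $u\not\sim v$ with $u-v\in\bl$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume $(i)$, and put $h=\pi-\one_{\gamma'}$. On the non-empty finite set of
integer vectors $z$ with $\one_\gamma\leq z\leq h$, define
\[
\Phi(z)_i=\min\bigl(h_i,\lceil(Bz)_i/a_i\rceil\bigr).
\]
Each $i\in\gamma$ has a predecessor in $\gamma$, so $(Bz)_i>0$. Hence $\Phi$
maps the set to itself. As $\Phi$ preserves order, the iterates of
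$\one_\gamma$ increase to a fixed point $z$. Since $0<z<\pi$, we have
$Lz\neq0$.

From $z_i\leq\lceil(Bz)_i/a_i\rceil$ we get $(Lz)_i<a_i$. If
$z_i=\lceil(Bz)_i/a_i\rceil$, then $(Lz)_i\geq0$. Otherwise $z_i=h_i$, and we
use $(Bz)_i\leq(B\pi)_i=a_i\pi_i$. For $i\notin\gamma'$ this gives
$(Lz)_i\geq0$. For $i\in\gamma'$ the inequality is strict, because $i$ has a
predecessor in $\gamma'$, and it gives $(Lz)_i>-a_i$. Thus $(ii)$ holds.

Assume $(ii)$. Let $p$ be the largest and $q$ the smallest integer with
$p\pi\leq z\leq q\pi$. Then $p<q$, and the sets
\[
X=\{i\mid z_i>(q-1)\pi_i\},\qquad X'=\{i\mid z_i<(p+1)\pi_i\}
\]
are non-empty. Put $y=z-(q-1)\pi$. For $i\in X$ we have $y_i\geq1$, so
$(By)_i=a_iy_i-(Lz)_i>0$. Hence some $j$ with $j\to i$ has $y_j>0$. So every
vertex of $X$ has a predecessor in $X$, and $X$ contains a cycle $\gamma$.
The same argument with $y=(p+1)\pi-z$ gives a cycle $\gamma'\subseteq X'$. A
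vertex $i\in X\cap X'$ with $\pi_i=1$ would satisfy $q\leq z_i\leq p$, which
is impossible. Thus $(i)$ holds.

Given $(ii)$, the configurations $(Lz)_+$ and $(Lz)_-$ are stable and
distinct, so they satisfy $(iii)$ by Corollary~\ref{classes}$(b)$. Given
$(iii)$, both $u$ and $v$ halt, by Lemma~\ref{nonhalting}. The difference of
the stable configurations in their classes is a vector $Lz$ as in $(ii)$.
\end{proof}

\section{The colength of $I$ in its hull}\label{lengthsection}

In this section $I$ is unital and $G$ is strongly connected and critical,
with period $\pi$. The results here are not needed for the proof of
Theorem~\ref{main}.

Let $\Omega$ be the set of stable configurations, and let $\eta$ be the
number of cosets of $\bl$ that meet $\Omega$. By Lemma~\ref{directsum}, the
classes form a $k$-basis of $A/I$. By Lemma~\ref{nonhalting}, a coset
containing a non-halting configuration contains just one class. Any other
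coset contains one class for each of its stable configurations. Therefore
\begin{equation}\label{colength}
\dim_kI(\bl)/I=a_1\cdots a_n-\eta.
\end{equation}
The module $I(\bl)/I$ is graded by $\nu$, and the variables are regular
modulo $I(\bl)$. So $I(\bl)/I=H^0_{\fm}(A/I)$.

We compute $\eta$ as an Euler characteristic. Call $v,v'\in\Omega$
\emph{adjacent} if $v'=v-Lz$ for an integer vector $z$ with $0<z<\pi$. Such a
$z$ is unique, and replacing it by $\pi-z$ shows that adjacency is symmetric.
Let $\Delta$ be the simplicial complex whose faces are the sets of pairwise
adjacent elements of $\Omega$.

\begin{lemma}\label{euler}
The Euler characteristic of $\Delta$ is $\eta$.
\end{lemma}

\begin{proof}
Fix $u\in\Omega$. It suffices to show that the subcomplex induced on
$\Omega\cap(u+\bl)$ has Euler characteristic $1$. Put
$X=\{z\in\bz^n\mid u-Lz\in\Omega\}$. This set contains $0$ and is invariant
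under translation by $\bz\pi$, and the vertices of the subcomplex correspond
to $X/\bz\pi$.

Any $z,z'\in X$ have a least upper bound in $X$. To see this, put
$z''=z\vee z'$ and $v=u-Lz''$. If $z''_i=z_i$, then $(Lz'')_i\leq(Lz)_i$, and
likewise for $z'$. So $v$ is a configuration. Let $y\in X$ with $y\geq z''$;
a large multiple of $\pi$ is one such $y$. Since $v-L(y-z'')$ is stable,
Lemma~\ref{abelian} gives $o(v)\leq y-z''$. Hence $v$ halts, and $z''+o(v)$
is the required element of $X$.

Each vertex has a unique representative $z\in X$ with $z\geq0$ and
$z\not\geq\pi$, which we call reduced. List the vertices so that $|z|$ is
non-decreasing; the first is $0$. Let $z\neq0$ be reduced, and let $r$ be the
least upper bound of $z$ and $\pi$ in $X$. Let $q\geq1$ be least with
$z\leq q\pi$. Then $r\leq z+\pi$ and $\pi\leq r\leq q\pi$. It follows that
$z<r<z+\pi$ and $0\leq r-\pi<z$. So $r$ represents an earlier neighbour of
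$z$.

Any earlier neighbour of $z$ has a representative $y$ with $z<y<z+\pi$. If
$y\not\geq\pi$, then $y$ is reduced and $|y|>|z|$, a contradiction. Hence
$y\geq\pi$, and so $r\leq y\leq r+\pi$. Thus the vertex of $y$ is equal or
adjacent to that of $r$. The complex induced on the earlier neighbours of $z$
is therefore a cone, and adding $z$ to its predecessors does not change the
Euler characteristic.
\end{proof}

For a chain $\sigma$ of integer vectors $0=z^0<z^1<\cdots<z^s=\pi$, put
$s(\sigma)=s$ and
\[
\delta_i(\sigma)=\max_t\,(Lz^t)_i-\min_t\,(Lz^t)_i,\qquad
\mu(\sigma)=\prod_{i=1}^n\max(a_i-\delta_i(\sigma),0).
\]
For $\pi=\one$ these chains are ordered partitions of $V$. Up to rotation,
they index the resolutions in \cite{ms} and \cite{op2}. For a map
$\phi:V\to V$, put $\wt(\phi)=\prod_ib_{i,\phi(i)}$. A cycle of $\phi$ is a
periodic orbit.

\begin{theorem}\label{length}
Let $I$ be a unital NF ideal whose digraph is strongly connected and
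critical, with period $\pi$.
\begin{itemize}
\item[$(a)$] $\displaystyle\dim_kI(\bl)/I=
\sum_{s(\sigma)\geq2}\frac{(-1)^{s(\sigma)}}{s(\sigma)}\,\mu(\sigma)$.
\item[$(b)$] If $\pi=\one$, then $\dim_kI(\bl)/I$ is the sum of $\wt(\phi)$
over the maps $\phi:V\to V$ with at least two cycles.
\end{itemize}
\end{theorem}

\begin{proof}
Let $v-Lz$ and $v-Lz'$ be distinct neighbours of $v$, with $0<z,z'<\pi$. They
are adjacent if and only if $0<z'-z+t\pi<\pi$ for some $t\in\bz$. This forces
$z<z'$ if $t\leq0$ and $z'<z$ if $t\geq1$. Conversely, it holds with $t=0$ or
$t=1$ if $z$ and $z'$ are comparable. So a face of $\Delta$ with $s$
vertices, one of them marked, is the same as a pair $(v,\sigma)$ with
$s(\sigma)=s$ and $v-Lz^t\in\Omega$ for all $t$. For a given $\sigma$ there
are $\mu(\sigma)$ such $v$. By Lemma~\ref{euler},
\begin{equation}\label{eta}
\eta=\sum_\sigma\frac{(-1)^{s(\sigma)-1}}{s(\sigma)}\,\mu(\sigma).
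\end{equation}
The chain with $s=1$ contributes $a_1\cdots a_n$, so $(a)$ follows from
\eqref{colength}.

Let $\pi=\one$. Then $a_i=\sum_jb_{i,j}$ and
$(Lz)_i=\sum_jb_{i,j}(z_i-z_j)$. Write $z^t-z^{t-1}=\one_{V_t}$. For
$i\in V_r$, the number $(Lz^t)_i$ is least at $t=r-1$ and greatest at $t=r$.
Hence $a_i-\delta_i(\sigma)=\sum_{j\in V_r}b_{i,j}$. So $\mu(\sigma)$ is the
sum of $\wt(\phi)$ over the maps $\phi$ that send each block $V_r$ into
itself.

If $\phi$ has $q$ cycles, its graph has $q$ connected components. It
therefore arises from $s!\,S(q,s)$ ordered partitions into $s$ blocks, where
$S(q,s)$ is a Stirling number of the second kind. The coefficient of
$\wt(\phi)$ in \eqref{eta} is thus $\sum_s(-1)^{s-1}(s-1)!\,S(q,s)$.
Expanding $\log(1+(e^t-1))=t$ shows that this is $1$ for $q=1$ and $0$ for
$q\geq2$. Since $a_1\cdots a_n=\sum_\phi\wt(\phi)$, part $(b)$ follows from
\eqref{colength}.
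\end{proof}

\section{Localizing at the primes that contain $I$}\label{localizing}

We return to an arbitrary NF ideal $I$ of $A$.

\begin{definition}
A set $Z\subseteq V$ is \emph{admissible} if, for every $j\in V$, one has
$j\in Z$ exactly when there is an arc from $j$ to a vertex of $Z$. Such a set
is a union of components. A component $C\subseteq Z$ is \emph{terminal} in
$Z$ if no arc goes from $C$ to $Z\setminus C$.
\end{definition}

The terminal components are cyclic, and $Z$ consists of the vertices from
which one of them can be reached. In this way admissible sets correspond to
the families of cyclic components none of which is reachable from another.
The empty family gives $Z=\emptyset$.

\begin{notation}\label{strata}
Let $Z$ be admissible and $U=V\setminus Z$. For $j\in U$, the binomial $f_j$
involves only variables indexed by $U$. Put
\[
\Lambda_Z=k[x_i^{\pm1}\mid i\in U]/(f_j\mid j\in U),\qquad
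\theta_j=c_j\prod_{i\in U}x_i^{b_{i,j}}\in\Lambda_Z\quad(j\in Z).
\]
A proper Laurent binomial ideal is generated by a regular sequence
\cite[Theorem~2.1]{es}. So $\Lambda_Z$ is either zero or Gorenstein, and it
has no embedded primes. Inverting $x^{\one_U}$ in $A/I$ gives
\[
R_Z=\Lambda_Z[x_i\mid i\in Z]\Big/
\Bigl(x_j^{a_j}-\theta_j\prod_{i\in Z}x_i^{b_{i,j}}\Bigm| j\in Z\Bigr).
\]
This is a ring of the kind studied in Section~\ref{coefficients}, for the
game restricted to $Z$. Let $\fn_Z\subseteq A$ be generated by the monomials
that Definition~\ref{defn} attaches to this game; thus $\fn_\emptyset=0$. For
a critical terminal component $C$ of $Z$, put
\[
w_C=\prod_{j\in C}\theta_j^{(\pi_C)_j}\in\Lambda_Z.
\]

By admissibility, $R_Z/(x_i\mid i\in Z)=\Lambda_Z$. For a prime $\fp$ of
$\Lambda_Z$, let $P(Z,\fp)$ be its preimage in $A$.
\end{notation}

If $P\supseteq I$ is prime, then $\{i\mid x_i\in P\}$ is admissible. So every
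prime containing $I$ is $P(Z,\fp)$ for exactly one pair $(Z,\fp)$.

For the rest of the section, fix an admissible $Z$ and a minimal prime $\fp$
of $\Lambda_Z$. Put $P=P(Z,\fp)$ and $\Lambda=(\Lambda_Z)_{\fp}$. This is an
Artinian Gorenstein local ring; let $K$ be its residue field. Let $W$ be the
union of the critical terminal components of $Z$, and put
\[
T=\Lambda[x_i\mid i\in W]/(f_j\mid j\in W),\qquad
\fM=\fp T+(x_i\mid i\in W).
\]
Then $\fM$ is a maximal ideal of $T$. The next result lets us disregard the
other components of $Z$.

\begin{lemma}\label{flat}
The local rings $(A/I)_P$ and $T_{\fM}$ have the same depth and the same
dimension.
\end{lemma}

\begin{proof}
Put $Y=Z\setminus W$. Let $E$ be the localization of $T[x_i\mid i\in Y]$ at
the ideal generated by $\fM$ and these variables. Then
$(A/I)_P=E/(f_j\mid j\in Y)$. The map $T_{\fM}\to E$ is flat and local. Its
closed fibre $\overline E$ is $K[x_i\mid i\in Y]$ localized at the origin.

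We claim that the $f_j$, $j\in Y$, form a system of parameters of
$\overline E$. They lie in its maximal ideal. Take a prime of $\overline E$
containing them, and for $i\in Z$ let $\xi_i$ be the image of $x_i$ in the
quotient domain. The $\xi_i$ are non-units, and $\xi_i=0$ for $i\in W$.

Let $C$ be a non-critical terminal component, and choose $y$ as in
Lemma~\ref{perron}$(b)$. Suppose that $\xi_i\neq0$ for all $i\in C$. Raising
the equations indexed by $j\in C$ to the powers $y_j$ and multiplying gives
$\xi^{L_Cy}\in K^*$. This is impossible, since the entries of $L_Cy$ are
non-zero and have the same sign. So every terminal component contains an $i$
with $\xi_i=0$. Moreover, $\xi_i=0$ and $j\to i$ imply $\xi_j=0$. Hence all
the $\xi_i$ vanish, and the claim follows.

Since $\overline E$ is regular, the $f_j$, $j\in Y$, form a regular sequence
in it. By \cite[Corollary to Theorem~22.5]{mat}, the quotient of a flat local
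algebra by a sequence regular on the closed fibre is again flat. So
$T_{\fM}\to(A/I)_P$ is flat and local, with Artinian closed fibre. Dimension
and depth are additive along flat local maps
\cite[Theorems~15.1 and~23.3]{mat}.
\end{proof}

\begin{proposition}\label{criterion}
With the notation above:
\begin{itemize}
\item[$(a)$] $P$ is associated to $I$ if and only if $w_C\neq1$ in $\Lambda$
for every thin terminal component $C$ of $Z$;
\item[$(b)$] $P$ is minimal over $I$ if and only if $w_C-1\notin\fp$ for
every critical terminal component $C$ of $Z$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{flat}, we must decide when $T_{\fM}$ has depth zero and when it
has dimension zero. No arc joins distinct components of $W$. So a
configuration $u$ on $W$ is a family of configurations $u_C$ that fire
independently. By Lemmas~\ref{directsum} and~\ref{perron}$(a)$ and
Corollary~\ref{classes}$(d)$, in $T$ we have
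\begin{equation}\label{ann}
\ann_\Lambda(x^u)=(w_C-1\mid u_C\text{ does not halt}).
\end{equation}
In particular, by Lemma~\ref{nonhalting},
\begin{equation}\label{kill}
(w_C-1)x_i^t=0\quad\text{for }i\in C\text{ and }t\gg0.
\end{equation}

Suppose that some $C\subseteq W$ is thin and has $w_C=1$ in $\Lambda$. Take
$i\in C$. By Theorem~\ref{twocycles}, $u+e_i\sim v+e_i$ implies $u\sim v$. By
\eqref{ann}, $x^u$ and $x^{u+e_i}$ have the same annihilator in $\Lambda$. So
multiplication by $x_i$ sends distinct summands $T_\kappa$ injectively into
distinct summands. Thus $x_i$ is regular on $T$, and $T_{\fM}$ has positive
depth.

Suppose instead that there is no such $C$. Let $\epsilon$ generate the socle
of $\Lambda$; it lies in every non-zero ideal of $\Lambda$. If $w_C\neq1$ in
$\Lambda$, put $g_C=1$. By \eqref{kill}, $\epsilon x_i^t=0$ for $i\in C$ and
$t\gg0$. If $w_C=1$ in $\Lambda$, then $C$ is thick. Choose $z\in\bz^C$ as in
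Theorem~\ref{twocycles}$(ii)$, and put
\[
g_C=x^{(L_Cz)_+}-\theta^zx^{(L_Cz)_-}.
\]
By Lemmas~\ref{nonhalting} and~\ref{directsum}, $x_i^tg_C=0$ for $i\in C$ and
$t\gg0$. So $g=\epsilon\prod_Cg_C$ is killed by a power of $\fM$. It is a
combination of monomials with distinct stable exponents, and its coefficients
are unit multiples of $\epsilon$. Hence $g\neq0$, by
Corollary~\ref{classes}$(b)$ and Lemma~\ref{directsum}. So $T_{\fM}$ has
depth zero, and $(a)$ is proved.

If every $w_C-1$ is a unit of $\Lambda$, then \eqref{kill} shows that $T$ is
Artinian. If some $w_C-1$ lies in $\fp$ and $i\in C$, then $x_i^t\neq0$ for
all $t$, by \eqref{ann}. Lemma~\ref{perron}$(a)$ gives $T$ an
$\bn_0$-grading with degree zero part $\Lambda$. The annihilator of $x_i^t$
is a proper homogeneous ideal, so it lies in $\fM$. Therefore $x_i$ is not
nilpotent in $T_{\fM}$, and $\dim T_{\fM}>0$. This proves $(b)$.
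\end{proof}

\section{Main Theorem}\label{mt}

We keep Notation~\ref{strata}. For a minimal prime $\fp$ of $\Lambda_Z$, let
$\fq$ be the kernel of $k[x_i\mid i\in U]\to(\Lambda_Z)_{\fp}$. It is the
contraction of the $\fp$-primary component of the Laurent binomial ideal that
defines $\Lambda_Z$. Put
\[
Q(Z,\fp)=(I+\fn_Z+\fq A):(x^{\one_U})^\infty.
\]

\begin{theorem}\label{main}
Let $I$ be an NF ideal over an arbitrary field $k$. Let $\mathcal A$ be the
set of pairs $(Z,\fp)$ such that $Z$ is admissible, $\fp$ is a minimal prime
of $\Lambda_Z$, and $w_C\neq1$ in $(\Lambda_Z)_{\fp}$ for every thin terminal
component $C$ of $Z$.
\begin{itemize}
\item[$(a)$] The map $(Z,\fp)\mapsto P(Z,\fp)$ is a bijection from
$\mathcal A$ onto the set of associated primes of $I$.
\item[$(b)$] For $(Z,\fp)\in\mathcal A$, the prime $P(Z,\fp)$ is embedded if
and only if $w_C-1\in\fp$ for some critical terminal component $C$ of $Z$.
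\item[$(c)$] Each $Q(Z,\fp)$ is $P(Z,\fp)$-primary, and
\[
I=\bigcap_{(Z,\fp)\in\mathcal A}Q(Z,\fp)
\]
is a minimal primary decomposition.
\end{itemize}
\end{theorem}

\begin{proof}
Let $P(Z,\fp)$ be associated to $I$, where $\fp$ is any prime of $\Lambda_Z$.
Its extension to $R_Z$ is the annihilator of an element $g$, and
$\fp=\ann_{\Lambda_Z}(g)$. The $x_i$ with $i\in Z$ kill $g$. By
Proposition~\ref{embedding}, $\Lambda_Zg$ embeds in the free
$\Lambda_Z$-module $M=R_Z/\fn_ZR_Z$. So $\fp$ is an associated prime of
$\Lambda_Z$, hence a minimal one. Parts $(a)$ and $(b)$ now follow from
Proposition~\ref{criterion}.

Fix $(Z,\fp)\in\mathcal A$, and write $P$, $Q$ and $\Lambda$ for $P(Z,\fp)$,
$Q(Z,\fp)$ and $(\Lambda_Z)_{\fp}$. By admissibility, $\{0\}$ is a small
class of the game on $Z$, so $\fn_Z\subseteq P$. The $x_i$ with $i\in Z$ are
nilpotent in $M$. Hence $M\otimes_{\Lambda_Z}\Lambda$ is an Artinian local
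ring, namely $(A/(I+\fn_Z))_P$. By definition, $Q$ is the kernel of
$A\to M/\fq M$. Since $M$ is free, $M/\fq M$ embeds in
$M\otimes_{\Lambda_Z}\Lambda$. Therefore $Q=(I+\fn_Z)A_P\cap A$, and this
ideal is $P$-primary.

Let $J$ be the intersection in $(c)$, and suppose that $J\neq I$. An
associated prime of $J/I$ is associated to $I$, so it is $P=P(Z,\fp)$ for
some $(Z,\fp)\in\mathcal A$. Then $(J/I)_P$ contains a non-zero element
killed by $P$. But $(J/I)_P\subseteq(Q/I)_P=\fn_Z(R_Z)_P$. This contradicts
Proposition~\ref{embedding} for $R_Z$, localized at $P$. So $J=I$. The
decomposition is minimal because it has one component for each associated
prime.
\end{proof}

If $I$ is unital, $\Lambda_Z$ is the group algebra of
$H_Z=\bz^U/L_U\bz^U$, and each $w_C$ belongs to $H_Z$. Let $H'_Z$ be the
subgroup of elements whose order is finite and not divisible by $\ch(k)$. For
a character $\chi:H'_Z\to\overline k^{\,*}$, let $k(\chi)$ be the field
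generated over $k$ by its values.

\begin{corollary}\label{count}
The number of primary components of a unital NF ideal is
\[
\sum_{Z}\sum_{\chi}\frac1{[k(\chi):k]}.
\]
Here $Z$ runs over the admissible sets, and $\chi$ runs over the characters
of $H'_Z$ such that $\chi(w_C)\neq1$ for every thin terminal component $C$ of
$Z$ with $w_C\in H'_Z$.
\end{corollary}

\begin{proof}
Write $H_Z=H'_Z\times H''$. The torsion subgroup of $H''$ is trivial if
$\ch(k)=0$, and is a $p$-group if $\ch(k)=p$. Then
$\Lambda_Z=\prod k(\chi)[H'']$, with one factor for each Galois orbit of
characters. The orbit of $\chi$ has $[k(\chi):k]$ elements. Each factor has a
single associated prime, so it embeds in its localization at that prime. The
image of $(w',w'')\in H_Z$ in the factor is $\chi(w')w''$, which equals $1$
exactly when $w''=1$ and $\chi(w')=1$. Now apply Theorem~\ref{main}$(a)$.
\end{proof}

\begin{corollary}\label{connected}
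Let $I$ be unital, with $G$ strongly connected and critical. Then $I(\bl)$ is
the intersection of the isolated components of $I$. Their number is
$\sum_\chi[k(\chi):k]^{-1}$, summed over all characters of $H'_\emptyset$. If
$G$ is thin, then $I=I(\bl)$ is unmixed. If $G$ is thick, then $I$ has exactly
one embedded component, which can be taken to be the $\fm$-primary ideal
$I+\fn_V$.
\end{corollary}

\begin{proof}
The admissible sets are $\emptyset$ and $V$. The first gives the primary
components of $I(\bl)$, all of height $n-1$. For the second, $\Lambda_V=k$
and $w_V=1$.
\end{proof}

For $m\in\bn^n$, let $\fp_m$ be the kernel of the map $A\to k[t]$,
$x_i\mapsto t^{m_i}$. A full set of critical binomials of $\fp_m$, in the
sense of \cite{av}, generates a unital NF ideal with $mL=0$.

\begin{corollary}\label{curves}
Let $I$ be unital, and suppose that $mL=0$ for some $m\in\bn^n$.
\begin{itemize}
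\item[$(a)$] $I=I(\bl)$ if and only if every cyclic component of $G$ is
critical and thin.
\item[$(b)$] $I=\fp_m$ if and only if the condition in $(a)$ holds and the
minors of $L$ of size $n-1$ have greatest common divisor $1$.
\end{itemize}
\end{corollary}

\begin{proof}
If an arc leaves a component $C$, then $m_CL_C$ is non-negative and non-zero,
so $C$ is not critical. Hence $w_C=1$ for every critical $C$. Also
$\Lambda_Z\neq0$ for every admissible $Z$. By Theorem~\ref{main}, $Z$
contributes an associated prime exactly when it has no thin terminal
component. Each cyclic component is the only terminal component of some
admissible set. Since $I=I(\bl)$ exactly when no non-empty $Z$ contributes,
$(a)$ follows.

The ideal $\fp_m$ is the lattice ideal of $\bl_m=\{v\in\bz^n\mid mv=0\}$,
which contains $\bl$. So $I=\fp_m$ if and only if $I=I(\bl)$ and $\bl=\bl_m$.
The last equality says that $\bz^n/\bl\cong\bz$. By the Smith Normal Form,
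this is the condition on the minors.
\end{proof}

\begin{remark}
When $L\one=0$ and $G$ is strongly connected, the thin digraphs are those
with no two vertex-disjoint cycles. These were classified by McCuaig
\cite{mcc}. Through Corollary~\ref{connected}, his theorem therefore
classifies the unmixed ideals in this family.
\end{remark}

\begin{example}
For a PCB ideal, $G$ is complete and loopless and $\pi=\one$. So $G$ is thick
exactly when $n\geq4$, in agreement with \cite[Theorem~7.1]{op1}. For $n=4$,
Theorem~\ref{length} gives
\[
\dim_kI(\bl)/I=b_{1,2}b_{2,1}b_{3,4}b_{4,3}+b_{1,3}b_{3,1}b_{2,4}b_{4,2}
+b_{1,4}b_{4,1}b_{2,3}b_{3,2}.
\]
If all these exponents are $1$, the colength is $3$, and the torsion subgroup
of $\bz^4/\bl$ is $(\bz/4\bz)^2$. Corollary~\ref{connected} then gives $2$
components if $\ch(k)=2$. In any other characteristic it gives $17$
components if $-1$ is a square in $k$, and $11$ if it is not (cf.\
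\cite[Example~7.4]{op1}).
\end{example}

\begin{example}
Let $I$ be the unital ideal given by the Laplacian of a connected weighted
simple graph with $n\geq2$ vertices. Each edge is a cycle of length two in
$G$. So $I$ is a lattice ideal if and only if the graph has no two disjoint
edges, that is, if and only if it is a star or a triangle. In \cite{opv} it
is shown that $I$ is not a lattice ideal when all degrees are at least three.
\end{example}

\begin{example}
Let $n\geq3$ and $I=(x_j^2-x_{j+1}x_{j+2}\mid j\in\bz/n\bz)$. Here
$\pi=\one$, and every cycle has at least $n/2$ vertices. If $n$ is odd, any
two cycles meet, so $I$ is unmixed. If $n$ is even, the only pair of disjoint
cycles is formed by the even and the odd vertices. Then $I$ has an embedded
component, and $\dim_kI(\bl)/I=1$.
\end{example}

\begin{example}
Without strong connectivity, the presence of embedded primes can depend on
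the characteristic, even if $L\one=0$. Take
\[
I=(x_1-x_2x_5,\ x_2-x_1,\ x_3-x_4x_5,\ x_4-x_3,\ x_5^3-x_6,\ x_6-x_5).
\]
The components $C=\{1,2\}$ and $C'=\{3,4\}$ are thin, with $w_C=w_{C'}=x_5$.
Both have an arc to the non-critical component $\{5,6\}$. The admissible sets
$\emptyset$ and $V$ give the minimal primes $(x_1-x_2,x_3-x_4,x_5-1,x_6-1)$
and $\fm$. The sets $C$ and $C'$ give nothing, because $x_5=1$ in $\Lambda_C$
and in $\Lambda_{C'}$.

For $Z=C\cup C'$ we have $\Lambda_Z=k[x_5]/(x_5^2-1)$ and
$\fn_Z=(x_1,\ldots,x_4)$. This set gives the single associated prime
$(x_1,\ldots,x_4,x_5+1,x_6+1)$. It is minimal if $\ch(k)\neq2$. If
$\ch(k)=2$ it is embedded, with component
$(x_1,\ldots,x_4,x_5^2-1,x_6-x_5)$.
\end{example}

\end{document}
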